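\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\faces}{\mathscr{F}}
\newcommand{\flags}{\mathscr{C}}
\newcommand{\hull}{\widehat{\mathcal{O}}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}

\begin{document}

\title{Faces and flags of invariant convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study closed convex sets that are invariant under an arbitrary
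  orthogonal representation of a compact Lie group. We show that, up
  to conjugation, their faces and their flags of faces depend only on
  the metric of the orbit space. We then prove that an invariant
  convex body has finitely many flags up to conjugation if and only if
  the representation is polar and the body meets a section in a
  polytope. In particular this finiteness property of coadjoint
  orbitopes characterizes polar orbitopes among all orbitopes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a compact Lie group $K$ act orthogonally on a Euclidean space $V$
and let $E\subset V$ be a closed invariant convex set, for instance an
\emph{orbitope}, i.e. the convex hull of an orbit \cite{SSS}. The
group acts on the set $\faces(E)$ of faces of $E$ and on the set
$\flags(E)$ of \emph{flags}, i.e. chains of faces. Biliotti, Ghigi and
Heinzner \cite{BGH1} proved that if $E$ is a coadjoint orbitope and
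$P$ is its Kostant polytope, then $\sigma\mapsto
Z_K(\sigma^\perp)\cdot\sigma$ induces a bijection
$\faces(P)/W\to\faces(E)/K$. They extended this to polar
representations, first for orbitopes \cite{BGH2} (see also \cite{KS})
and then for all compact invariant convex sets \cite{BGH3}. The most
general result known to us is due to Shi \cite{Shi}. He obtains such a
bijection, compatible with inclusion and exposedness, when $E$ is
compact and $P$ is its intersection with a generalized section in the
sense of \cite{GOT}. In all these works $P$ lies in a subspace of $V$
and the proofs use the orthogonal projection onto it. On the other
hand Mendes \cite{Me} has shown that the convexity of a closed
invariant set can be recognized in the metric space $V/K$ alone.

This paper has two aims: to extend the correspondence between faces to
the generality of Mendes's theorem, and to determine exactly when it
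leads to a finite combinatorial description.

A \emph{submetry} is a map of metric spaces that sends each closed
ball onto the closed ball of the same radius about the image of its
centre. The projection $V\to V/K$ is an example, and so is the
projection onto the leaf space of an isoparametric foliation. In \S\S
\ref{sec-faces}--\ref{sec-flags} we prove the following.

\begin{teo}\label{main}
  Let $V,V'$ be Euclidean spaces and let $p:V\to X$, $p':V'\to X$ be
  submetries such that $\{0\}$ is the fibre of both over a point
  $o\in X$. Let $A\subset X$ be a nonempty set such that
  $E=p^{-1}(A)$ is closed and convex, and set $E'=p'^{-1}(A)$.
  \begin{enumerate}
  \item The faces of $E$ and the faces of $E'$ have the same images in
    $X$. The same is true of the exposed faces.
  \item If the fibres of $p$ and $p'$ are the orbits of orthogonal
    representations of compact groups $K$ and $K'$, then the relation
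    $p(F)=p'(F')$ is an isomorphism of partially ordered sets
    $\faces(E)/K\cong\faces(E')/K'$, and it preserves exposedness.
  \item In the situation of (b) this isomorphism extends to a
    bijection $\flags(E)/K\cong\flags(E')/K'$ that commutes with
    passing to subflags.
  \end{enumerate}
\end{teo}

That $E'$ is closed and convex is Mendes's result. The bijections of
\cite{BGH1,BGH2,BGH3,Shi} are the cases of (b) where $V'$ is a section
or a generalized section of $V$ and $E$ is compact. Here no linear map
between $V$ and $V'$ is given, $E$ may be unbounded, and (a) applies
also to inhomogeneous foliations. Part (c) is not a formal consequence
of (b), since flags made of conjugate faces need not be conjugate. Shi
leaves open whether the formula $Z_K(\sigma^\perp)\cdot\sigma$ holds
for generalized sections. We show that it does not (Example
\ref{esempio}) and give a formula that does (Corollary \ref{formula}).

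Our second result is a converse to the theorems of Biliotti, Ghigi and
Heinzner. By a \emph{convex body} we mean a compact convex set with
nonempty interior.

\begin{teo}\label{main-2}
  Let $E\subset V$ be a $K$-invariant convex body. Then $K$ has
  finitely many orbits on the flags of $E$ if and only if the
  representation is polar and $E$ meets a section in a polytope.
\end{teo}

Polarity was known when the group is transitive on maximal flags. This
is the case of the regular convex bodies of Farran and Robertson
\cite{FR}, classified by Madden and Robertson \cite{MR}; see also
\cite[\S 8]{BH}. Gichev \cite{Gi} has characterized polar
representations of connected groups by a property of the family of all
their orbitopes, namely closure under Minkowski addition. Theorem
\ref{main-2} involves only one body.

In \S \ref{sec-domain} we use the barycentric subdivision of $E$ to
construct a fundamental domain on the unit sphere. In \S
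\ref{sec-mirrors} we show, with the help of a theorem of Wilking
\cite{Wi}, that after some reductions this domain is a simplex whose
vertices span a section. The scheme of a chamber whose mirror groups
generate $K$ is borrowed from the theory of polar actions
\cite{GZ,FGT}. There the chamber comes from a section, whereas here
the section has to be found. The last section applies the theorem to
orbitopes and to the Voronoi cells of an orbit.

\medskip

We do not know whether flags can be replaced by faces in Theorem
\ref{main-2}. Our proof needs the finiteness for flags.

\section{Preliminaries on convex sets}

We collect the facts on convex sets that will be needed; see
\cite[\S\S 13, 18]{Ro}. Let $E\subset V$ be nonempty, closed and
convex. Its support function is $h_E(u)=\sup_{x\in E}\sx x,u\xs$. It
determines $E$ and is additive under Minkowski sums. Faces are always
nonempty and $E$ counts as a face. The \emph{exposed} faces are the
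nonempty sets $F_u(E)=\{x\in E:\sx x,u\xs=h_E(u)\}$ with $u\in V$.

Faces are closed, and a face strictly contained in another has smaller
dimension. Each $y\in E$ lies in the relative interior of exactly one
face $F_E(y)$, which is the smallest face containing $y$. For
$x,y\in E$
\begin{gather}\label{faccia-y}
  x\in F_E(y)\iff y\in tx+(1-t)E\ \text{ for some }t\in(0,1).
\end{gather}
If $F$ is a face, $Z\subset E$, the $C_i\subset E$ are convex and the
$t_i$ are positive with sum $1$, then by the definition of a face
\begin{gather}\label{taglio}
  F\cap\conv Z=\conv(F\cap Z),\qquad
  F\cap\sum t_iC_i=\sum t_i(F\cap C_i).
\end{gather}

\begin{lemma}\label{incontra}
  Let $y\in E$.
  \begin{enumerate}
  \item $F_E(y)$ meets a set $Z\subset E$ if and only if
    $y\in t\conv Z+(1-t)E$ for some $t\in(0,1)$.
  \item If $\Sigma$ is a subspace containing $y$, then
    $F_{E\cap\Sigma}(y)=F_E(y)\cap\Sigma$.
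  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{faccia-y} the condition in (a) says that $F_E(y)$ meets
  $\conv Z$. By \eqref{taglio} this happens exactly when it meets $Z$.
  Part (b) follows from \eqref{faccia-y}, because $y=tx+(1-t)w$ with
  $x,y\in\Sigma$ forces $w\in\Sigma$.
\end{proof}

Suppose that a point $z_F\in\relint F$ has been chosen in each face.
For a flag $\Phi=(F_0\subsetneq\dots\subsetneq F_k)$ and weights
$t=(t_0,\dots,t_k)$, which are always nonnegative with sum $1$, set
\[
z(\Phi,t):=\sum_{i=0}^k t_iz_{F_i}.
\]

\begin{lemma}\label{baricentrica}
  If the weights are positive, then $z(\Phi,t)\in\relint F_k$ and this
  point determines $\Phi$ and $t$. If $E$ is compact, every point of
  $E$ is of this form.
\end{lemma}
\begin{proof}
  Set $y=z(\Phi,t)$. Since $t_k>0$ we have $y\in\relint F_k$, so
  $F_k=F_E(y)$. If $k>0$, then $y=t_kz_{F_k}+(1-t_k)w$ with
  $w\in F_{k-1}$. So $y\neq z_{F_k}$ and $w$ is the point where the
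  ray from $z_{F_k}$ through $y$ leaves $F_k$. This determines $w$ and
  $t_k$, and we conclude by induction on $\dim F_k$. If $E$ is compact
  every such ray leaves its face, and the same induction gives the
  last statement.
\end{proof}

\section{Orbit spaces}

From now on $K$ is a compact Lie group, not necessarily connected,
acting orthogonally on $V$, and $r:=\dim V/K$. Let $S$ be the unit
sphere and $Q:=S/K$. For $x\in V$ set $\nu_x:=(\liek\cdot x)^\perp$
and split orthogonally
\[
\nu_x=\nu_x^{K_x}\oplus U_x .
\]
The \emph{strata} of $Q$ are the connected components of the sets of
orbits of a given type. We use freely the slice theorem and the
principal orbit theorem \cite{Br}. They imply that the closure of a
stratum is a union of strata, and that for $x\in S$ the stratum of
$K\cdot x$ has dimension $\dim\nu_x^{K_x}-1$ and codimension
$\dim U_x/K_x$. Moreover $U_x$ is the normal space in $S$ to the set
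of points having the orbit type of $x$. For any $x$ we have
$\dim\nu_x^{K_x}\le r$, with equality exactly when $U_x=0$, i.e. when
$x$ is principal.

A \emph{section} is a subspace that meets every orbit, and does so
orthogonally. The representation is \emph{polar} if it has a section.
We say that $x,y\in V$ \emph{commute} if $\sx\xi x,y\xs=0$ for all
$\xi\in\liek$, that is if $y\in\nu_x$. This relation is symmetric and
reflexive.

\begin{lemma}\label{sezioni}
  \begin{enumerate}
  \item The sections are the $r$-dimensional subspaces of pairwise
    commuting vectors.
  \item If $r\le2$ and $x\neq0$ is principal, then $\nu_x$ is a
    section.
  \item If $L\subset K$ is a closed subgroup and $x\in V^L$, the
    normal space in $V^L$ to the orbit $N_K(L)\cdot x$ is
    $\nu_x\cap V^L$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $\lia$ be a subspace of commuting vectors and choose
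  $y\in\lia$ with $K_y$ minimal. Since $\lia\subset\nu_y$, the points
  of $\lia$ near $y$ have isotropy contained in $K_y$, hence equal to
  it. So $\lia\subset\nu_y^{K_y}$ and $\dim\lia\le r$. If equality
  holds, then $\lia=\nu_y$. This space meets every orbit, at a point
  nearest to $y$, so it is a section. Conversely a section consists of
  commuting vectors, and it has dimension at least $r$ because it
  meets all orbits.

  (b) The space $\nu_x$ has dimension at most $2$ and contains $x$,
  which commutes with all its vectors. So (a) applies.

  (c) If $y\in V^L$, then $\sx\xi x,y\xs$ does not change when $\xi$
  is replaced by its average under $\operatorname{Ad}L$. This average
  lies in the Lie algebra of $N_K(L)$.
\end{proof}

In particular $K$ and $K^0$ have the same sections. If $\lia$ is a
section and $\pi$ is the orthogonal projection onto it, Kostant's
convexity theorem \cite{Ko} (see \cite[Theorem C]{Me} for this form)
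gives
\begin{gather}\label{kostant}
  \pi(x)\in\conv(K\cdot x\cap\lia)\qquad\text{for all }x\in V.
\end{gather}

Call a subspace $\Sigma\subset V$ a \emph{fat section} if the natural
map $\Sigma/N_K(\Sigma)\to V/K$ is a bijective isometry. Sections are
fat sections, and on them the normalizer acts through a finite group
$W$ \cite{PT}. The generalized sections of \cite{GOT} are fat
sections too. If $H$ is a principal isotropy group, then
$V^H/N_K(H)\to V/K$ is a bijective isometry and $N_K(H)/H$ acts on
$V^H$ with trivial principal isotropy. This is the Luna--Richardson
reduction; see \cite{GL}.

A \emph{mirror} of $Q$ is the closure of a stratum of codimension one.
The next statement is the case of a round sphere of \cite[Theorem
7]{Wi}, where mirrors are called faces.

\begin{teo}[Wilking]\label{wilking}
  Assume that $r\ge3$ and that $Q$ has $k\ge1$ mirrors. Then $k\le r$.
  If $k=r$, then $Q$ is homeomorphic as a stratified space to an
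  $(r-1)$-simplex, the mirrors corresponding to the facets. If $k<r$,
  then $Q$ is homeomorphic to the join of a $(k-1)$-simplex with the
  intersection of all mirrors; in particular this intersection is not
  empty.
\end{teo}

The following lemma plays the role that primitivity has in
\cite{FGT}. For spheres it has a short topological proof.

\begin{lemma}\label{primitivo}
  Let a compact Lie group $G$ act on a sphere $\mathbb S$, not
  transitively, and let $L\subset G$ be a closed subgroup. If there is
  a continuous equivariant map $f:\mathbb S\to G/L$, then $L=G$.
\end{lemma}
\begin{proof}
  Choose $x$ with $f(x)=eL$. The map $g\mapsto gx$ omits a point of
  $\mathbb S$, so it is null-homotopic. Hence so is the bundle
  projection $G\to G/L$, which is $g\mapsto f(gx)$. Lifting the
  homotopy we deform the identity of $G$ to a map with values in a
  single coset of $L$. A map of a closed manifold that is homotopic to
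  the identity is onto, by the degree modulo $2$ on each component.
  Therefore $L=G$.
\end{proof}

\section{Metric description of the faces}\label{sec-faces}

In this section we prove parts (a) and (b) of Theorem \ref{main}, by
writing down the image of a face in terms of the distance $d$ of $X$.

Let $p:V\to X$ be a submetry with $p^{-1}(o)=\{0\}$. For $u\in V$ and
$a\in X$ the distance from $u$ to $p^{-1}(a)$ equals $d(p(u),a)$. In
particular $p^{-1}(a)$ is a compact subset of the sphere of radius
$|a|:=d(a,o)$. If we set
\[
\sx a,b\xs:=\tfrac12\bigl(|a|^2+|b|^2-d(a,b)^2\bigr)\qquad a,b\in X,
\]
it follows that
\begin{gather}\label{prodotto}
  \max_{x\in p^{-1}(a)}\sx x,u\xs=\sx a,p(u)\xs .
\end{gather}
For a function $h:X\to\R\cup\{+\infty\}$ set
\[
[h]:=\{a\in X:\sx a,b\xs\le h(b)\text{ for all }b\in X\}.
\]
The next lemma is a variant of the argument by which Mendes shows that
the convex hull of a union of fibres is a union of fibres
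\cite[\S 3]{Me}.

\begin{lemma}\label{supporto}
  If $C\subset V$ is nonempty, closed and convex and $h_C=h\circ p$,
  then $C=p^{-1}[h]$.
\end{lemma}
\begin{proof}
  A point $y$ is in $C$ if and only if $\sx y,u\xs\le h(p(u))$ for all
  $u$. Take the maximum over $u\in p^{-1}(b)$ and use
  \eqref{prodotto}.
\end{proof}

For $A\subset X$ nonempty set $h_A(b):=\sup_{a\in A}\sx a,b\xs$. By
\eqref{prodotto} and the lemma, the closed convex hull of $p^{-1}(A)$
is $p^{-1}[h_A]$. So $p^{-1}(A)$ is closed and convex if and only if
$A=[h_A]$, a condition that does not involve $p$. Set
$\hull(a):=\conv p^{-1}(a)$. For $a_i\in X$ and $t_i\ge0$ the lemma
gives also
\begin{gather}\label{somme}
  \sum t_i\hull(a_i)=p^{-1}\Bigl[\sum t_i\sx a_i,\cdot\,\xs\Bigr].
\end{gather}

\begin{prop}\label{immagini}
  Let $E=p^{-1}(A)$ be closed and convex, $y\in E$ and $u\in V$. Then
  \begin{gather*}
    p(F_E(y))=\bigl\{a\in A: p(y)\in
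    [\,t\sx a,\cdot\,\xs+(1-t)h_A]\text{ for some }t\in(0,1)\bigr\},\\
    p(F_u(E))=\bigl\{a\in A:\sx a,p(u)\xs=h_A(p(u))\bigr\}.
  \end{gather*}
\end{prop}
\begin{proof}
  Let $a\in A$. By Lemma \ref{incontra} (a), $F_E(y)$ meets
  $p^{-1}(a)$ if and only if $y$ lies in $t\hull(a)+(1-t)E$ for some
  $t\in(0,1)$. This convex set is closed, since $\hull(a)$ is compact,
  and its support function is
  $(t\sx a,\cdot\,\xs+(1-t)h_A)\circ p$. So the first formula follows
  from Lemma \ref{supporto}. The second is immediate from
  \eqref{prodotto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
  By the proposition $p(F_E(y))=p'(F_{E'}(y'))$ if $p(y)=p'(y')$, and
  $p(F_u(E))=p'(F_{u'}(E'))$ if $p(u)=p'(u')$. This proves (a).

  Now let the fibres of $p$ be $K$-orbits and let $F_1,F_2$ be faces
  with $p(F_1)\subset p(F_2)$. If $y\in\relint F_1$, then $gy\in F_2$
  for some $g\in K$, so $gF_1=F_E(gy)\subset F_2$. If
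  $p(F_1)=p(F_2)$, then by symmetry the two faces have the same
  dimension and $gF_1=F_2$. Thus $p$ identifies $\faces(E)/K$ with the
  set of images of faces, ordered by inclusion. A face is exposed if
  and only if its image is that of an exposed face. Hence (b) follows
  from (a).
\end{proof}

\section{The role of the centres}\label{sec-flags}

Here we prove Theorem \ref{main} (c) and then specialize to fat
sections. The idea is to encode a flag by a point of the barycentric
subdivision and to recognize such points in $X$. We assume that $p$
and $p'$ are orbit maps.

The \emph{type} of a face is its image in $X$. The type of $y\in E$ is
the type of $F_E(y)$, and the type of a flag is the sequence of the
types of its faces. Call a condition on points of $X$ \emph{intrinsic}
if it has the same meaning for $(K,V,E)$ and for $(K',V',E')$. The
following conditions on $p(y)$ are intrinsic:
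\begin{itemize}
\item[(i)] $y$ has a given type (Proposition \ref{immagini});
\item[(ii)] $y$ lies in a given set $C=\sum t_i\hull(a_i)$, by
  \eqref{somme};
\item[(iii)] $y$ is an extreme point of such a set $C$.
\end{itemize}
For (iii), note that the norm is not constant on a segment. So $y$ is
extreme if and only if $p(F_C(y))$ is a point, and Proposition
\ref{immagini} applies to $C$.

\begin{defin}
  A point $z\in\relint F$ is a \emph{centre} of the face $F$ if it is
  fixed by the stabilizer $K_F$ of $F$.
\end{defin}

Centres exist, as one sees by averaging a point of $\relint F$ over
$K_F$. If $z\in\relint F$ and $gz\in F$, then $gF\subset F$, hence
$g\in K_F$. So $z$ is a centre if and only if $F\cap K\cdot z=\{z\}$.

\begin{lemma}\label{centri}
  A point $z\in E$ is a centre of $F_E(z)$ if and only if no point
  $w\in\conv(K\cdot z)$ with $|w|<|z|$ has the type of $z$. In
  particular being a centre is intrinsic.
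\end{lemma}
\begin{proof}
  Set $F=F_E(z)$. If $z\neq gz\in F$, take $w=(z+gz)/2\in\relint F$.
  Conversely, given $w$, we can move it by $K$ so that $w\in F$. Then
  $w\in\conv(F\cap K\cdot z)$ by \eqref{taglio}, and $w\ne z$. So
  $F\cap K\cdot z\neq\{z\}$.
\end{proof}

For each type $\tau$ choose a point $c_\tau\in X$ that is the image of
a centre of a face of type $\tau$. Every face $F$ of type $\tau$
contains exactly one point $z_F$ of $p^{-1}(c_\tau)$. It is a centre
of $F$, we have $z_{gF}=gz_F$, and by \eqref{taglio}
\begin{gather}\label{unico}
  F\cap\hull(c_\tau)=\{z_F\}.
\end{gather}
We use these points to define $z(\Phi,t)$. By Lemma \ref{centri} the
same $c_\tau$ can be used in $E'$, where they define $z'(\Phi',t)$.

\begin{lemma}\label{rigido}
  Let $\Phi=(F_0\subsetneq\dots\subsetneq F_k)$ and let $t$ be
  positive weights. If $z(\Phi,t)=\sum t_iw_i$ with
  $w_i\in\conv(K\cdot z_{F_i})$, then $w_i=z_{F_i}$ for all $i$.
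\end{lemma}
\begin{proof}
  All the $w_i$ lie in $E$ and $\sum t_iw_i\in F_k$, so $w_k\in F_k$.
  By \eqref{unico} $w_k=z_{F_k}$. Cancel this term, rescale the other
  weights and use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
  Fix types $\tau=(\tau_0\subsetneq\dots\subsetneq\tau_k)$ and write
  $c_i=c_{\tau_i}$. For positive weights $t$ let $Z(\tau,t)\subset X$
  be the set of points $p(z(\Phi,t))$ with $\Phi$ of type $\tau$. By
  Lemma \ref{baricentrica} it parametrizes bijectively the $K$-orbits
  of flags of type $\tau$.

  First we show by induction on $k$ that $Z(\tau,t)$ is intrinsic. If
  $k=0$ it is $\{c_0\}$. If $k>0$, let $\bar\tau$ and $\bar t$ be
  obtained by omitting the last entry and rescaling the weights. For
  $a\in Z(\bar\tau,\bar t)$ set
  \[
  C_a:=t_k\hull(c_k)+(1-t_k)\hull(a)\subset E.
  \]
  Let $F$ be a face of type $\tau_k$. By \eqref{taglio} and
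  \eqref{unico}
  \[
  F\cap C_a=t_kz_F+(1-t_k)\conv\bigl(F\cap p^{-1}(a)\bigr).
  \]
  This set is empty or a face of $C_a$. Since $p^{-1}(a)$ lies on a
  sphere, its extreme points are the points $t_kz_F+(1-t_k)w$ with
  $w\in F\cap p^{-1}(a)$. As $a$ varies, $w$ runs through the points
  $z(\bar\Phi,\bar t)$, where $\bar\Phi$ is a flag of type $\bar\tau$
  contained in $F$. Therefore $p(y)\in Z(\tau,t)$ if and only if $y$
  has type $\tau_k$ and is an extreme point of $C_a$ for some
  $a\in Z(\bar\tau,\bar t)$. By (i), (iii) and the induction
  hypothesis this is intrinsic. So for each $t$ the equation
  \begin{gather}\label{corrisp}
    p(z(\Phi,t))=p'(z'(\Phi',t))
  \end{gather}
  defines a bijection between the orbits of flags of type $\tau$ in
  $E$ and in $E'$.

  Next we show that this bijection does not depend on $t$. Given other
  positive weights $s$, write $s=\lambda t+(1-\lambda)q$ with
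  $\lambda\in(0,1)$ and weights $q$. We claim that two flags
  $\Phi=(F_i)$ and $\Psi=(G_i)$ of type $\tau$ are conjugate if and
  only if
  \begin{gather}\label{test}
    z(\Psi,s)\in\lambda\conv\bigl(K\cdot z(\Phi,t)\bigr)
    +(1-\lambda)\sum q_i\hull(c_i).
  \end{gather}
  The condition is clearly necessary. If it holds, there are
  $g_j\in K$, positive weights $\alpha_j$ and $w_i\in\hull(c_i)$ with
  \[
  z(\Psi,s)=\sum_i\Bigl(\lambda t_i\sum_j\alpha_jg_jz_{F_i}
  +(1-\lambda)q_iw_i\Bigr).
  \]
  The $i$-th summand lies in $s_i\hull(c_i)$, so it equals
  $s_iz_{G_i}$ by Lemma \ref{rigido}. Since $z_{G_i}$ is an extreme
  point of $\hull(c_i)$, we get $g_1z_{F_i}=z_{G_i}$ for all $i$.
  Hence $g_1\Phi=\Psi$, which proves the claim. By (ii), \eqref{test}
  is an intrinsic relation between $p(z(\Psi,s))$ and $p(z(\Phi,t))$.
  So if $\Phi$ corresponds to $\Phi'$ for the weights $t$ and to
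  $\Psi'$ for the weights $s$, then $\Phi'$ and $\Psi'$ are conjugate.

  Thus corresponding flags satisfy \eqref{corrisp} for all positive
  weights, and by continuity for all weights. Letting some weights
  vanish we see that their subflags correspond.
\end{proof}

For a fat section the correspondence can be made explicit.

\begin{cor}\label{formula}
  Let $\Sigma$ be a fat section and $P=E\cap\Sigma$. Let $\sigma$ be a
  face of $P$ and let $z$ be a centre of $\sigma$ for the action of
  $N_K(\Sigma)$, e.g. the barycentre if $\sigma$ is compact. Then
  $K_z\cdot\sigma$ is the smallest face of $E$ containing $\sigma$.
  The map $\sigma\mapsto K_z\cdot\sigma$ induces the isomorphism
  $\faces(P)/N_K(\Sigma)\cong\faces(E)/K$ of Theorem \ref{main}.
\end{cor}
\begin{proof}
  Set $F=F_E(z)$. Then $F\cap\Sigma=\sigma$ by Lemma \ref{incontra}
  (b), and $p(F)=p(\sigma)$ by Proposition \ref{immagini}. By Lemma
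  \ref{centri} $z$ is a centre of $F$, so $K_z=K_F$ and
  $K_z\cdot\sigma\subset F$. Conversely let $x\in F$ and
  $y=(x+z)/2\in\relint F$. There is $g\in K$ with
  $gy\in\sigma\subset F$. Then $g\in K_F=K_z$, and
  $gx=2gy-z\in F\cap\Sigma=\sigma$.
\end{proof}

For a coadjoint orbitope, the face $Z_K(\sigma^\perp)\cdot\sigma$ of
\cite{BGH1} contains $\sigma$ and has the same type as
$K_z\cdot\sigma$, so the two coincide. Here $\sigma^\perp$ is the
orthogonal complement in $\Sigma$ of the direction of $\sigma$, and
$Z_K(\sigma^\perp)$ is its pointwise stabilizer. The next example
answers the question in \cite[\S 1]{Shi}.

\begin{Example}\label{esempio}
  Let $K=\operatorname{O}(3)$ act diagonally on $V=\R^3\oplus\R^3$,
  the space of $3\times2$ matrices. The Luna--Richardson reduction is
  $\Sigma=\R^2\oplus\R^2$. Let $E$ be the unit ball of the operator
  norm. The vector $(e_1,0)$ exposes the face
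  $\sigma=\{(e_1,te_2):|t|\le1\}$ of $P$. The space $\sigma^\perp$
  contains $(e_2,0)$ and $(0,e_1)$, so $Z_K(\sigma^\perp)$ fixes
  $\Sigma$ pointwise and $Z_K(\sigma^\perp)\cdot\sigma=\sigma$. This
  is not a face of $E$. Indeed, taking $z=(e_1,0)$, the smallest face
  containing $\sigma$ is the disc
  $K_z\cdot\sigma=\{(e_1,v):v\perp e_1,\ |v|\le1\}$.
\end{Example}

\section{A fundamental domain}\label{sec-domain}

In this section and the next, $E$ is an invariant convex body such
that $\flags(E)/K$ is finite. Our goal is to show that the
representation is polar. We begin with some reductions.

\begin{lemma}\label{riduzione}
  It is enough to treat the case where $0$ is interior to $E$, the
  principal isotropy group is trivial, $K$ is connected, $V^K=0$ and
  $r\ge3$.
\end{lemma}
\begin{proof}
  Averaging gives a fixed interior point of $E$, which we translate to
  the origin. Let $H$ be a principal isotropy group. By Theorem
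  \ref{main} (c), $N_K(H)/H$ has finitely many orbits on the flags of
  $E\cap V^H$. By Lemma \ref{sezioni} (a) and (c), a section for this
  action is a section for $K$. So we may assume that $H$ is trivial.
  Next we replace $K$ by $K^0$, which has finite index and the same
  sections.

  Set $V_1=(V^K)^\perp$. By Lemma \ref{incontra} (b), sending a face
  of $E\cap V_1$ to the smallest face of $E$ containing it is
  injective, equivariant and order preserving. So $K$ has finitely
  many orbits on the flags of $E\cap V_1$. If $\lia$ is a section of
  $V_1$, then $\lia\oplus V^K$ is a section of $V$. So we may assume
  $V=V_1$. Finally, representations with $r\le2$ are polar by Lemma
  \ref{sezioni} (b).
\end{proof}

We make these assumptions until the proof of Theorem \ref{main-2}.
Choose centres $z_F$ as in \S \ref{sec-flags} and identify
$\partial E$ with $S$ by radial projection. Let $\mathcal K$ be the
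abstract simplicial complex whose simplices are the flags of faces
different from $E$, and give $|\mathcal K|$ the weak topology. By
Lemma \ref{baricentrica} the points $z(\Phi,t)$ define a continuous
bijection $|\mathcal K|\to S$. It is a homeomorphism on each finite
subcomplex. So $S$ is the disjoint union of open simplices $s(\Phi)$,
and these form finitely many $K$-orbits. The faces in a flag have
distinct dimensions, whence
\begin{gather}\label{tipi}
  \text{if $\Psi$ and $g\Psi$ are subflags of one flag, then $g$
    preserves each face in $\Psi$.}
\end{gather}
It follows that every point of $s(\Phi)$ has isotropy group $K_\Phi$,
that this group fixes the closed simplex pointwise, and that $s(\Phi)$
injects into $Q$.

Let $S_1\subset S$ be the open dense set of points with finite
isotropy. Arguments of the following kind are familiar from the study
of exceptional orbits in simply connected manifolds; compare
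\cite{Ly}.

\begin{lemma}\label{pi1}
  $S_1$ is connected, and for $y_0\in S_1$ the orbit map induces a
  surjection $\pi_1(K)\to\pi_1(S_1,y_0)$.
\end{lemma}
\begin{proof}
  Let $x\in S\setminus S_1$. As the principal isotropy is trivial,
  $K_x$ acts effectively on $U_x$. Hence $\dim U_x\ge2$, and if
  equality holds $K_x^0$ acts as $\operatorname{SO}(2)$. So
  $S\setminus S_1$ is a closed union of finitely many submanifolds of
  codimension at least $2$, and $S_1$ is connected.

  Since $\dim S\ge2$, a loop in $S_1$ bounds a disc in $S$, which we
  can take transverse to these submanifolds. So $\pi_1(S_1,y_0)$ is
  generated by small normal circles around those of codimension $2$,
  joined to $y_0$ by paths. Such a circle is an orbit of some $K_x^0$.
  It has therefore the form $t\mapsto\gamma(t)y$, with $\gamma$ a loop
  in $K$ based at $e$. If $\alpha$ is the path from $y_0$ to $y$, the
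  homotopy $\gamma(t)\alpha(s)$ shows that the generator is the class
  of $t\mapsto\gamma(t)y_0$.
\end{proof}

\begin{prop}\label{dominio}
  There is a finite subcomplex $D\subset S$ that projects
  homeomorphically onto $Q$.
\end{prop}
\begin{proof}
  Let $\Psi$ be a flag with $K_\Psi$ finite and let
  $\st\Psi=\bigcup_{\Phi\supset\Psi}s(\Phi)\subset S_1$ be its open
  star. By \eqref{tipi}, two conjugate flags containing $\Psi$ are
  conjugate under $K_\Psi$. So $\st\Psi$ consists of finitely many
  simplices. Again by \eqref{tipi}, $\st\Psi$ and $g\st\Psi$ are
  disjoint unless $g\in K_\Psi$.

  The set $K\cdot\st\Psi$ is open in $S$. Indeed its complement is the
  union of the finitely many compact sets $K\cdot\overline{s(\Phi)}$,
  where $\Phi$ contains no conjugate of $\Psi$. The action map
  $K\times\overline{\st\Psi}\to S$ has compact domain, and by
  \eqref{tipi} the preimage of $K\cdot\st\Psi$ is $K\times\st\Psi$.
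  Hence $K\times\st\Psi\to K\cdot\st\Psi$ is a proper surjection whose
  fibres are the orbits of a free action of the finite group $K_\Psi$.
  So it is a finite covering.

  Now regard $S_1$ as an open subset of $|\mathcal K|$ and let $Y$ be
  one of its connected components in this finer topology. The stars
  above are connected and open in $|\mathcal K|$, so each of them is
  contained in $Y$ or disjoint from it. Consider
  \[
  m:K\times Y\to S_1,\qquad m(g,y)=gy,
  \]
  where the target has its usual topology. The preimage of
  $K\cdot\st\Psi$ is the disjoint union of the open sets
  $K\times\st(g\Psi)$ with $\st(g\Psi)\subset Y$, and each of them
  covers $K\cdot\st\Psi$. Since $S_1$ is a connected manifold, $m$ is
  a covering. Its domain is connected and by Lemma \ref{pi1} it is
  onto on fundamental groups. Therefore $m$ is a homeomorphism.
  Consequently $K$ acts freely on $S_1$, the set $Q_1=S_1/K$ is the
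  principal stratum, and $Y$ projects homeomorphically onto $Q_1$. In
  particular $Y$ contains only one simplex from each orbit.

  The closure $D$ of $Y$ in $S$ is thus a finite subcomplex. It maps
  onto $Q$, with finite fibres. Let $q_1,\dots,q_l$ be the points of
  $D$ over $b\in Q$ and choose disjoint open neighbourhoods of them in
  $D$. By compactness these cover the preimage in $D$ of a small open
  ball $B$ about $b$. By the principal orbit theorem applied to a
  tube, $B\cap Q_1$ is connected. Its preimage in $Y$ is then
  connected, and it meets each of the $l$ neighbourhoods because $Y$
  is dense in $D$. So $l=1$, and $D\to Q$ is a continuous bijection of
  compact Hausdorff spaces.
\end{proof}

\section{Geometry of the mirrors}\label{sec-mirrors}

We now identify $Q$ with $D$ and study the isotropy groups along $D$.
This will complete the proof of Theorem \ref{main-2}.

Since $D$ is a finite complex, every $q\in D$ has an open
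neighbourhood $\Omega$ in $D$ such that
\begin{gather}\label{vicino}
  y\in\Omega\cap s(\Phi)\ \Longrightarrow\ q\in\overline{s(\Phi)}
  \text{ and hence }K_y\subset K_q .
\end{gather}
A closed subgroup of $K_q$ that is conjugate to $K_q$ is equal to it.
So the isotropy group itself, and not only its conjugacy class, is
constant along each stratum of $D$. Let $M_1,\dots,M_k\subset D$ be
the mirrors and let $L_i$ be the isotropy group along the stratum
whose closure is $M_i$. Then $L_i$ fixes $M_i$ pointwise.

\begin{lemma}\label{generato}
  \begin{enumerate}
  \item For $q\in D$ the group $K_q$ is the smallest closed subgroup
    containing all the $L_i$ with $q\in M_i$.
  \item $K$ is the smallest closed subgroup containing
    $L_1,\dots,L_k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Suppose that this fails, and choose a counterexample $q$ with
  $G:=K_q$ minimal. Let $L\subsetneq G$ be the closed subgroup
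  generated by the $L_i$ with $q\in M_i$. The statement is clear on
  strata of codimension $0$ and $1$. So $\dim U_q/G\ge2$, and $G$ is
  not transitive on the unit sphere of $U_q$.

  Take $\Omega$ as in \eqref{vicino}, so small that it meets only
  mirrors through $q$. Let $\Omega'$ be the open set of points
  $y\in\Omega$ with $K_y\neq G$. By minimality $K_y\subset L$ for
  $y\in\Omega'$. Hence the maps
  \begin{gather*}
    f_0:K\cdot\Omega\to K/G,\quad gy\mapsto gG,\qquad\qquad
    f:K\cdot\Omega'\to K/L,\quad gy\mapsto gL
  \end{gather*}
  are well defined and equivariant. Their domains are open in $S$, and
  they are continuous because $K\times D\to S$ is a quotient map.

  For small $\varepsilon>0$ consider the sphere
  \[
  \mathbb S=\{(\cos\varepsilon)\,q+(\sin\varepsilon)\,u:
  u\in U_q,\ |u|=1\}.
  \]
  The isotropy groups of its points are proper subgroups of $G$, so
  $\mathbb S\subset K\cdot\Omega'$. Moreover $f_0(\mathbb S)$ is close
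  to $f_0(q)=eG$. Thus $f(\mathbb S)$ consists of cosets
  $\exp(\xi)gL$, where $g\in G$ and $\xi$ is a small vector in a fixed
  $\operatorname{Ad}G$-invariant complement of $\operatorname{Lie}G$
  in $\liek$. On the set of such cosets, $\exp(\xi)gL\mapsto gL$ is a
  well defined continuous $G$-equivariant map to $G/L$. Composing it
  with $f$ and applying Lemma \ref{primitivo} we get $L=G$, a
  contradiction.

  (b) Let $L$ be the closed subgroup generated by all the $L_i$. By
  (a), $gy\mapsto gL$ for $y\in D$ is a well defined continuous
  equivariant map $S\to K/L$. Since $r\ge3$, $K$ is not transitive on
  $S$, and Lemma \ref{primitivo} gives $L=K$.
\end{proof}

Since $V^K=0$, the group $K$ is nontrivial and fixes no point of $D$.
By part (b) there is at least one mirror, and no point lies on all the
mirrors. Theorem \ref{wilking} now shows that $k=r$ and that $D$ is
homeomorphic to a simplex with facets $M_1,\dots,M_r$. Let
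$v_i\in D$ be the vertex opposite to $M_i$.

\begin{lemma}\label{vertici}
  The vectors $v_1,\dots,v_r$ are linearly independent and commute
  pairwise.
\end{lemma}
\begin{proof}
  The group $L_i$ fixes $v_j$ for all $j\ne i$. It does not fix $v_i$,
  for otherwise $v_i$ would be fixed by $K$. So $v_i$ is not in the
  span of the other vertices.

  Fix $i\neq j$ and let $I\subset D$ be the open edge joining $v_i$ to
  $v_j$. It consists of the points that lie precisely on the mirrors
  $M_h$ with $h\ne i,j$. By Lemma \ref{generato} (a) all points of $I$
  have the same isotropy group $L$, so $I$ lies in one stratum. Each
  mirror is a union of strata, hence this stratum is contained in
  $\bigcap_{h\neq i,j}M_h=\overline I$ and has dimension one.
  Therefore
  \[
  \lia_y:=\nu_y^L
  \]
  is a plane for every $y\in I$. Set $N=N_K(L)$. By Lemma
  \ref{sezioni} (c), $\lia_y$ is the normal space to $N\cdot y$ in
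  $V^L$, and $N_y=L$ acts trivially on it. So $y$ is principal for the
  action of $N$ on $V^L$, and $\lia_y$ is a section for this action by
  Lemma \ref{sezioni} (b). The vectors of $\lia_y$ commute pairwise
  also with respect to $K$, by Lemma \ref{sezioni} (c).

  We claim that if $y\in I\cap s(\Phi)$, then
  $\overline{s(\Phi)}\subset\lia_y$. Indeed $y$ is a positive multiple
  of a point $z(\Phi,t)$ with positive weights, and the centres $z_F$
  with $F\in\Phi$ lie in $V^L$. Let $\pi:V^L\to\lia_y$ be the
  orthogonal projection. Since $y\in\lia_y$,
  \[
  z(\Phi,t)=\pi(z(\Phi,t))=\sum_{F\in\Phi}t_F\,\pi(z_F).
  \]
  By \eqref{kostant}, $\pi(z_F)\in\conv(N\cdot z_F)\subset
  \conv(K\cdot z_F)$. So Lemma \ref{rigido} gives $\pi(z_F)=z_F$ for
  all $F\in\Phi$, as claimed.

  Let $q\in I$ and let $y\in I$ be close to $q$. By \eqref{vicino} and
  the claim, $q\in\lia_y$. Then $q$ commutes with $\lia_y$, so
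  $\lia_y\subset\nu_q\cap V^L=\lia_q$, and these two planes coincide.
  As $I$ is connected, $\lia_y$ does not depend on $y\in I$. This
  plane contains $I$, hence $v_i$ and $v_j$, which therefore commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
  Suppose that $\flags(E)/K$ is finite. Under the assumptions of Lemma
  \ref{riduzione}, the span of $v_1,\dots,v_r$ is a section by Lemmas
  \ref{vertici} and \ref{sezioni} (a). So the representation is polar
  in every case.

  Now let the representation be polar with section $\lia$ and set
  $P=E\cap\lia$. By Theorem \ref{main} (c) there is a bijection
  $\flags(E)/K\cong\flags(P)/W$. Since $W$ is finite, these sets are
  finite exactly when $P$ has finitely many faces. As $P$ is compact,
  this means that $P$ is a polytope.
\end{proof}

\section{The case of an orbitope}

We conclude with two applications to the convex hull of a single
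orbit. The first shows that the finite description obtained in
\cite{BGH1,BGH2} has no analogue, at the level of flags, for any other
orbitope.

\begin{cor}
  The orbitope $\conv(K\cdot x)$ has finitely many flags up to
  conjugation if and only if the representation of $K$ on the linear
  span of $K\cdot x$ is polar.
\end{cor}
\begin{proof}
  We may assume that the orbit spans $V$. Write $x=x_0+x_1$ with
  $x_0\in V^K$ and $x_1\in V_1:=(V^K)^\perp$. The orbit $K\cdot x_1$
  spans $V_1$ and has barycentre $0$. So $E=\conv(K\cdot x_1)$ is a
  convex body in $V_1$, and it is a translate of the given orbitope.
  The representation on $V$ is polar if and only if that on $V_1$ is.
  If $\lia$ is a section of $V_1$, then by \eqref{kostant}
  $E\cap\lia$ is the convex hull of the finite set
  $K\cdot x_1\cap\lia$. Now apply Theorem \ref{main-2}.
\end{proof}

The second application detects polarity at a single point of an orbit.
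The \emph{Voronoi cell} of $x$ is the set of vectors $u$ such that $x$
is a point of $K\cdot x$ nearest to $u$, i.e.
\[
C_x=\{u\in V:\sx x,u\xs\ge\sx gx,u\xs\text{ for all }g\in K\}.
\]

\begin{cor}
  Assume that $K\cdot x$ is not contained in an affine hyperplane. If
  $x$ lies on only finitely many faces of $E=\conv(K\cdot x)$, or if
  the cone $C_x$ is polyhedral, then the representation is polar.
\end{cor}
\begin{proof}
  The assumption implies that $V^K=0$ and that $E$ is a convex body
  with $0$ in its interior. The smallest face of a flag contains an
  extreme point of $E$, that is a point of $K\cdot x$. So every flag
  is conjugate to one made of faces through $x$. In the first case
  Theorem \ref{main-2} therefore applies to $E$.

  In the second case consider the invariant convex body
  $E^\circ=\{u:h_E(u)\le1\}$. Its face
  $F_x(E^\circ)=\{u\in C_x:\sx x,u\xs=1\}$ is a compact polyhedron,
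  and $\partial E^\circ=K\cdot F_x(E^\circ)$. Hence every flag of
  faces different from $E^\circ$ is conjugate to a flag of this
  polytope, and Theorem \ref{main-2} applies to $E^\circ$.
\end{proof}

\end{document}
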